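\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\im}{\mathrm{i}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\II}{\boldsymbol{1}}
\newcommand{\Res}[1]{\underset{#1}{\mathrm{Res}}}

\begin{document}

\title[The kernel of a biorthogonal ensemble]{A note on the kernel of a
biorthogonal ensemble and the ratio of characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Desrosiers and Forrester showed that, when one of the two determinants
defining a biorthogonal ensemble is a Vandermonde, the correlation kernel
can be recovered from the averaged ratio of two characteristic polynomials.
We prove this by exchanging two integration variables and dividing one
polynomial by a linear factor. No determinant is evaluated, and the value of
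the normalization constant is not needed. Their formula for the multiple
function of type I is the leading coefficient of the resulting identity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $x_1,\ldots,x_N$ be random points of an interval $I\subseteq\mathbb{R}$,
with joint probability density function (p.d.f.)
\begin{equation}\label{pdf}
p_N(x_1,\ldots,x_N)=\frac{1}{Z_N}\,\Delta(x_1,\ldots,x_N)
\det\big[\xi_i(x_j)\big]_{i,j=1}^N .
\end{equation}
Here $\Delta(x_1,\ldots,x_N)=\prod_{i<j}(x_j-x_i)$ is the Vandermonde
product. We assume only that the moments
\[
g_{i,j}:=\int_I dt\,t^{i-1}\xi_j(t),\qquad i,j=1,\ldots,N,
\]
converge absolutely and form an invertible matrix $\mathbf{g}$. This is a
biorthogonal ensemble in the sense of Borodin \cite{Borodin}. Its
correlation functions are the determinants $\det[K_N(x_i,x_j)]$ built from
the kernel
\begin{equation}\label{kernel}
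K_N(x,y)=\sum_{i,j=1}^N x^{i-1}c_{i,j}\,\xi_j(y),
\qquad\text{where}\quad \sum_{k=1}^N g_{i,k}c_{j,k}=\delta_{i,j}.
\end{equation}

In the standard examples the $x_i$ are the eigenvalues of a random matrix
$\XX$, taken for instance from a unitary invariant ensemble, with or without
an external source. We therefore write
\[
D(x):=\prod_{i=1}^N(x-x_i)=\det(x\II-\XX),
\]
and use angular brackets for averages with respect to \eqref{pdf}. The main
result of Desrosiers and Forrester \cite[Proposition 1]{DF} is the formula
\begin{equation}\label{main}
K_N(x,y)=\frac{1}{x-y}\,\Res{z=y}\left\langle\frac{D(x)}{D(z)}\right\rangle ,
\end{equation}
in which $z$ is non-real and the residue is the operation that inverts the
Cauchy transform (see Section 2). They also showed
\cite[Proposition 2]{DF} that the multiple function of type I is the residue
of $\langle D(z)^{-1}\rangle$. For Gaussian and unitary invariant ensembles,
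Eq.\ \eqref{main} goes back to \cite{GGK} and \cite{BoS} respectively.

The derivations of \eqref{main} known to us all compute the average as a
determinant, and then identify that determinant. In \cite{DF}, one expands
$1/D(z)$ in partial fractions, reassembles the Vandermonde minors, integrates
row by row, and inverts $\mathbf{g}$ using $Z_N=N!\det\mathbf{g}$. Delvaux
\cite{Delvaux}, working with multiple orthogonal polynomials of mixed type,
writes the kernel as a Schur complement and expands the resulting ratio of
determinants in the manner of Heine. For orthogonal polynomial ensembles,
Baik, Deift and Strahov \cite{BDS} evaluate the average with the determinants
of Christoffel and Uvarov. Breuer and Strahov \cite{BrS} convert their
answer, through the Christoffel--Darboux formula, into the form
\eqref{cauchy} below.

In this note we show that the computation can be omitted. The function
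$t\mapsto(x-t)/(z-t)$ is the sum of a polynomial, which the kernel
reproduces, and a remainder, which the kernel annihilates. The value of the
polynomial at $t=x$ is the averaged ratio. Section 2 gives this proof in the
full generality of \eqref{pdf}, and Section 3 deduces the formulae for the
multiple functions.

The ingredients are classical. Lemma \ref{exchange} is Heine's orthogonality
relation \cite{Szego,BK} for the weights $\xi_k(t)/(z-t)$, and proving such
relations by antisymmetry is a familiar device. The idea of absorbing the
denominator $D(z)$ into the weight is used in \cite{BDS}, which is the
closest in spirit to our argument. What we add is the splitting
\eqref{split}, which leads from the orthogonality directly to the kernel.

\section{The averaged ratio as a Cauchy transform}

We first recall the meaning of the residue. If $f(t)/(1+|t|)$ is integrable
on $I$, the definition in \cite{DF} is
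\begin{equation}\label{res}
\Res{z=y}\,F(z):=f(y)\qquad\text{for}\qquad
F(z)=\int_I dt\,\frac{f(t)}{z-t}.
\end{equation}
This is Stieltjes inversion: the quantity
$\big(F(y-\im\epsilon)-F(y+\im\epsilon)\big)/2\pi\im$ is the Poisson integral
of $f$, and tends to $f(y)$ as $\epsilon\to0^+$ at every Lebesgue point of
$f$. Identities involving a residue thus hold for almost every $y\in I$, and
in particular at each interior point where the $\xi_j$ are continuous.

We need two facts about the kernel, both immediate from \eqref{kernel}. The
function $K_N(x,\cdot)$ is a linear combination of $\xi_1,\ldots,\xi_N$, and
\begin{equation}\label{reproduce}
\int_I dt\,K_N(x,t)\,q(t)=q(x)
\qquad\text{for every polynomial $q$ of degree less than $N$.}
\end{equation}
Indeed, for $q(t)=t^{m-1}$ the integral is
$\sum_{i,j}x^{i-1}c_{i,j}g_{m,j}=x^{m-1}$.

Now fix $z\in\mathbb{C}\setminus\mathbb{R}$ and set
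\[
R(t):=\left\langle\frac{D(t)}{D(z)}\right\rangle .
\]
Since $(1+|s|)/|z-s|$ is bounded for real $s$, the average converges
coefficient by coefficient. So $R$ is a polynomial of degree at most $N$, and
$R(z)=\langle1\rangle=1$.

\begin{lemma}\label{exchange}
For $k=1,\ldots,N$,
\[
\int_I dt\,\frac{R(t)}{z-t}\,\xi_k(t)=0 .
\]
\end{lemma}

\begin{proof}
Write $x_{N+1}$ for $t$. Because
$D(x_{N+1})\Delta(x_1,\ldots,x_N)=\Delta(x_1,\ldots,x_{N+1})$, the integral is
\[
\frac{1}{Z_N}\int_{I^{N+1}}dx_1\cdots dx_{N+1}\,
\frac{\Delta(x_1,\ldots,x_{N+1})}{\prod_{i=1}^{N+1}(z-x_i)}\;
\xi_k(x_{N+1})\det\big[\xi_i(x_j)\big]_{i,j=1}^N .
\]
The fraction is antisymmetric in its $N+1$ variables. It is also bounded by a
constant times $\prod_i(1+|x_i|)^{N-1}$, so we may expand the determinant and
integrate term by term. Each term contains the product
$\xi_k(x_j)\xi_k(x_{N+1})$ for one $j\le N$. It therefore changes sign when
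$x_j$ and $x_{N+1}$ are exchanged, and its integral is zero.
\end{proof}

\begin{proposition}\label{ratio}
For $x\in\mathbb{R}$ and $z\in\mathbb{C}\setminus\mathbb{R}$,
\begin{equation}\label{cauchy}
\left\langle\frac{D(x)}{D(z)}\right\rangle
=\int_I dt\,K_N(x,t)\,\frac{x-t}{z-t}.
\end{equation}
Consequently, Eq.\ \eqref{main} holds for $y\neq x$.
\end{proposition}

\begin{proof}
The polynomial $x-t-(x-z)R(t)$ in $t$ has degree at most $N$ and vanishes at
$t=z$. Dividing it by $z-t$, we obtain a polynomial $q$ of degree less than
$N$ such that
\begin{equation}\label{split}
\frac{x-t}{z-t}=q(t)+(x-z)\,\frac{R(t)}{z-t}.
\end{equation}
Setting $t=x$ shows that $q(x)=R(x)$. Now integrate \eqref{split} against
$K_N(x,t)$. The first term on the right gives $q(x)$ by \eqref{reproduce},
and the second gives zero by Lemma \ref{exchange}. This proves
\eqref{cauchy}. Applying \eqref{res} with $f(t)=(x-t)K_N(x,t)$ gives
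\eqref{main}.
\end{proof}

Both sides of \eqref{cauchy} are polynomials in $x$, so the identity extends
to complex $x$. Likewise, the residue in \eqref{main} is a polynomial in $x$
divisible by $x-y$, and the diagonal value $K_N(y,y)$ is obtained by letting
$x\to y$.

\section{The multiple functions of both types}

Let $Q$ be a linear combination of $\xi_1,\ldots,\xi_N$, and let $P$ be a
monic polynomial of degree $N$. Consider the conditions
\begin{equation}\label{ortho}
\int_I dt\,t^{k-1}Q(t)=\delta_{k,N},\qquad
\int_I dt\,P(t)\,\xi_k(t)=0,\qquad k=1,\ldots,N.
\end{equation}
Whenever $P$ is mentioned, we assume that the moments
$g_{N+1,j}=\int_I dt\,t^N\xi_j(t)$ also converge absolutely. The two sets of
conditions are linear systems whose matrices are $\mathbf{g}$ and its
transpose, so each has exactly one solution.

Suppose that the $\xi_k$ are the functions $t^mw^{(i)}(t)$ with
$0\le m<n_i$, for some weights $w^{(i)}$ and a multi-index $\vec n$ whose
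entries sum to $N$. Then $Q$ is the multiple function $Q_{\vec n}$ of type I,
and $P$ is the multiple polynomial $P_{\vec n}$ of type II. The next
statement does not require this special form.

\begin{proposition}\label{multiple}
For $z\in\mathbb{C}\setminus\mathbb{R}$,
\begin{equation}\label{typeI}
\left\langle\frac{1}{D(z)}\right\rangle=\int_I dt\,\frac{Q(t)}{z-t},
\qquad\text{so that}\qquad
Q(x)=\Res{z=x}\left\langle\frac{1}{D(z)}\right\rangle .
\end{equation}
Moreover, $P(x)=\langle D(x)\rangle$.
\end{proposition}

\begin{proof}
By \eqref{kernel}, the coefficient of $x^{N-1}$ in $K_N(x,t)$ is
$\sum_jc_{N,j}\xi_j(t)$. Its integral against $t^{k-1}$ is
$\sum_jg_{k,j}c_{N,j}=\delta_{k,N}$, so this coefficient is $Q(t)$. Comparing
the coefficients of $x^N$ in \eqref{cauchy} now gives \eqref{typeI}.

The polynomial $\langle D(t)\rangle$ is monic of degree $N$. The proof of
Lemma \ref{exchange}, with all the denominators deleted, shows that it is
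orthogonal to each $\xi_k$; the additional moment ensures convergence. Hence
it equals $P$.
\end{proof}

Uniqueness also yields the determinantal expressions in
\cite[Proposition 2]{DF}, namely
\[
Q(x)=\frac{1}{\det\mathbf{g}}
\begin{vmatrix}
g_{1,1}&\cdots&g_{1,N}\\
\vdots&&\vdots\\
g_{N-1,1}&\cdots&g_{N-1,N}\\
\xi_1(x)&\cdots&\xi_N(x)
\end{vmatrix},
\qquad
P(x)=\frac{1}{\det\mathbf{g}}
\begin{vmatrix}
g_{1,1}&\cdots&g_{1,N}&1\\
g_{2,1}&\cdots&g_{2,N}&x\\
\vdots&&\vdots&\vdots\\
g_{N+1,1}&\cdots&g_{N+1,N}&x^N
\end{vmatrix}.
\]
The first right-hand side is a combination of the $\xi_j$, and the second is
monic of degree $N$. Each integral in \eqref{ortho} produces a repeated row
or column, except that of $Q$ against $t^{N-1}$, which produces
$\det\mathbf{g}/\det\mathbf{g}=1$.

The formula for $P$ as an average is due to Bleher and Kuijlaars \cite{BK} in
the external source model; see also \cite{Kuijlaars}. The passage from the
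ratio to the inverse characteristic polynomial through the leading behavior
in $x$ was used by Delvaux \cite{Delvaux}.

\section{Concluding remarks}

The positivity of \eqref{pdf} played no role above; we used only
$\langle1\rangle=1$. Eq.\ \eqref{cauchy} therefore holds for complex-valued
$\xi_j$. It also holds, with the same proof, when $dt$ is replaced by any
$\sigma$-finite measure on the real line for which the moment assumptions are
met. This includes discrete ensembles.

The splitting \eqref{split} has an interpretation that explains where it
comes from. Replace $R(t)$ by the random ratio $D(t)/D(z)$, which vanishes at
$t=x_1,\ldots,x_N$. Then $q$ becomes the Lagrange interpolant of
$(x-t)/(z-t)$ at these points, and \eqref{split} becomes Hermite's classical
expression for the error in interpolating the Cauchy kernel. Proposition
\ref{ratio} thus says that the mean of this interpolant is the projection
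defined by $K_N$. For orthogonal projections, this is an instance of a
theorem of Ermakov and Zolotukhin \cite{EZ}, which is proved in \cite{KL} by
combining Cramer's rule with Andr\'eief's identity. Neither tool is needed
here, because the interpolation error is explicit and its mean is orthogonal
to the $\xi_k$ by antisymmetry.

\end{document}
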